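\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of the asymptotic series for the splitting of
separatrices near a Hamiltonian saddle-centre bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gelfreich and
Br\"annstr\"om on the full asymptotic series for the exponentially small
splitting of separatrices near a saddle-centre bifurcation of analytic
area-preserving maps. The proof uses no normal form, no inner equations, no
complex matching, no flow-box coordinates and no fundamental solutions of
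variational equations. It rests on one approximate solution, one contraction
argument and the residue theorem.
\end{abstract}

\section{Introduction}

\subsection*{The theorem}

Let $f_\varepsilon=(f^1,f^2)$ be a family of maps that preserve
$\Omega=dx\wedge dy$, real-analytic in $(x,y,\varepsilon)$ near the origin.
Assume that at the origin
\[
f_0(0)=0,\qquad Df_0(0)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
a:=-\tfrac12\partial_x^2f^2>0,\qquad b:=\partial_\varepsilon f^2>0 .
\]
These are the hypotheses of \cite{GB}; $a$ and $b$ are the coefficients of the
limit Hamiltonian $y^2/2+ax^3/3-b\varepsilon x$. For small
$\varepsilon=\delta^4>0$ there is a saddle $p$ near the origin, with multipliers
$\lambda_\delta^{\pm1}=e^{\pm h}$, where $h=(4ab)^{1/4}\delta+O(\delta^3)$ (see
Section~\ref{s:scalar}). Its stable ($+$) and unstable ($-$) separatrices have
the classical parametrisations
\[
\Gamma^\pm(s)=\Psi^\pm(e^{\mp s}),\qquad
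\Gamma^\pm(s+h)=f_\varepsilon(\Gamma^\pm(s)),
\]
with $\Psi^\pm$ analytic at $0$ and $\Psi^\pm(0)=p$. We fix the branches and the
origin of $s$ by requiring the $x$-component of $(\Psi^\pm)'(0)$ to be $6h^2/a$.
To leading order, both separatrices then follow the homoclinic loop
$x-x(p)=\frac{3h^2}{2a}\cosh^{-2}\frac s2$ of the limit Hamiltonian.

At a homoclinic point $\Gamma^-(s_-)=\Gamma^+(s_+)$, the difference $s_+-s_-$
and the \emph{homoclinic invariant}
\[
\omega=\Omega\bigl((\Gamma^-)'(s_-),(\Gamma^+)'(s_+)\bigr)
\]
depend only on the orbit. The orbit is \emph{primary} if it goes once round the
loop; precisely, if $|s_+-s_-|\le1$. We shall see that this forces
$s_+-s_-=O(h)$.

\begin{theorem}
There are real constants $a_0,a_1,\dots$ such that the following holds for small
$\delta>0$.
\begin{enumerate}
\item[(i)] There are at least two primary homoclinic orbits. For every $K$,
uniformly over all primary orbits,
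\[
|\omega|=\frac{2\pi}{h^2}\,e^{-2\pi^2/h}
\Bigl(\sum_{k<K}a_k\delta^{2k}+O(\delta^{2K})\Bigr),\qquad h=\log\lambda_\delta .
\]
\item[(ii)] If some $a_k\neq0$, there are exactly two primary orbits. They are
transversal, and their invariants have opposite signs.
\item[(iii)] $a_0=2|\Theta|$, where $\Theta$ is the Stokes constant
\eqref{stokes} of $f_0$. In particular, $a_0$ depends only on $f_0$.
\end{enumerate}
\end{theorem}

This is the Main Theorem of \cite{GB}, where $h^2$ is written
$\log\lambda_\delta^2$, together with the description of $a_0$ that accompanies
it. The case distinction in (ii) is also made in \cite[end of \S2]{GB}. It is
unavoidable, since the separatrices of an integrable family can coincide.

\subsection*{Previous work}

The standard method is due to Lazutkin \cite{L}. It was first carried out in full
by Gelfreich \cite{G99}, for the standard map; see \cite{GL} for a survey.
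Exponentially small upper bounds for maps close to the identity are due to
Neishtadt and to Fontich and Sim\'o \cite{FS}. For the saddle-centre bifurcation,
the leading term was derived in \cite{G00}. The Stokes constant was studied in
\cite{GN}, and shown to be non-zero for the H\'enon map in \cite{GS}.

The full series is due to Gelfreich and Br\"annstr\"om \cite{GB}, and I know of
no other proof of it. Their argument uses a formal interpolating Hamiltonian and
its normal form, approximation theorems on three complex domains, an infinite
hierarchy of inner equations with exponential asymptotics for each, and analytic
flow-box coordinates. Several of these steps are stated in \cite{GB} without
proof.

For other maps the flow box has been replaced by the study of linear difference
equations \cite{MSS,M}; see also \cite{BGM} for recent work on generalized
standard maps. The closest result is that of Moutsinas \cite{M}, who obtains a
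full series at the $1{:}3$ resonance. His proof still needs a normal form,
complex matching, a separate theorem on the Stokes phenomenon of the resonant
map, and fundamental solutions of two variational equations.

\subsection*{What is new}

The contribution of this paper is the proof. Three observations replace the
machinery just listed.
\begin{enumerate}
\item \emph{One approximation is enough.} With a suitable weight, a single
contraction controls the separatrices from the saddle up to a bounded number of
iterates from the complex singularity. Only a constant-coefficient operator is
inverted (Lemma~\ref{l:exact}).
\item \emph{A non-sharp exponent is enough.} The difference of the separatrices
is nearly periodic and vanishes at a homoclinic point. This alone makes it decay
away from the singularity at the rate $3\pi/2$ (Lemma~\ref{l:decay}). The errors
are quadratic in this difference, and $3\pi>2\pi$ (Lemma~\ref{l:main}).
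\item \emph{The coefficients need not be constructed.} Finite pieces of orbits
are holomorphic and even in $h$ near $h=0$. The existence of the series then
follows from Cauchy's estimates (Section~\ref{s:end}).
\end{enumerate}

Several ideas are borrowed. Complex time and the Stokes constant are Lazutkin's.
Polynomials in hyperbolic functions serve as formal separatrices in \cite{GB,M}.
Integration at a logarithmic distance from the singularity, and the area argument
for the mean of the splitting function, are in \cite{GB}. The nearly periodic
Wronskian is used in \cite{M}. The periodic kernels are those of Abel--Plana
summation, and the dyadic comparison of polynomials in Section~\ref{s:end} is
Campanato's device \cite{C}. No result of these papers is used.

\paragraph{Conventions.}
The proof involves a large integer $N$. Constants $C$, and those implied by
$O(\cdot)$, may depend on the family and on $N$. They do not depend on $h$, on
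time, on the parameters $n,Y$ below, or on the homoclinic orbit. The constants
$C_0,C_1$ do not depend on $N$ either.

\section{A scalar equation}\label{s:scalar}

Since $b\ne0$, the fixed-point equations can be solved for $(y,\varepsilon)$ as
analytic functions of $x$. This gives $y=O(x^2)$ and
$\varepsilon=\frac abx^2+O(x^3)$. Along this curve
\[
\operatorname{tr}Df-2=-\det(Df-I)=-2ax+O(x^2).
\]
So the equation $\operatorname{tr}Df=2\cosh h$ determines $p$ and $\varepsilon$
as analytic functions of $h^2$, and
$\delta^2=\frac{h^2}{2\sqrt{ab}}(1+O(h^2))$ is an invertible analytic function
of $h^2$. We take $h$ as the parameter, translate $p$ to the origin, and call the
resulting map $f$. It is analytic in $(x,y,h^2)$.

Write $f(x,y)=(x',y')$. As $\partial_yf^1\neq0$, the pair $(x,x')$ is a system of
local coordinates. The closed form $y'dx'-y\,dx$ has a primitive $L(x,x')$,
analytic in $(x,x',h^2)$, with $L(0,0)=0$. With subscripts for partial
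derivatives,
\[
y=-L_1(x,x'),\qquad y'=L_2(x,x').
\]
The function $L$ starts with quadratic terms in $(x,x')$, which at $h=0$ are
$\frac12(x'-x)^2$. A sequence of small numbers is the sequence of abscissae of an
orbit if and only if any three consecutive terms $x_-,x,x_+$ annihilate
\begin{equation}\label{EL}
\mathcal E(x_-,x,x_+):=\frac{L_2(x_-,x)+L_1(x,x_+)}{L_{12}(0,0)}
=x_+-2x\cosh h+x_-+G(x_-,x,x_+).
\end{equation}
Here $G$ collects the terms of degree at least two in $(x_-,x,x_+)$. The linear
part is as shown because the multipliers are $e^{\pm h}$. At $h=0$ we have
$L_{12}(0,0)=-1$, and $x'=x$ forces $y=O(x^2)$ and hence $y'-y=-ax^2+O(x^3)$.
Therefore
\begin{equation}\label{Gdiag}
G(x,x,x)=ax^2+O(x^3)\qquad\text{at }h=0 .
\end{equation}

\section{An approximate separatrix}

We use a time $t$ in which one iterate takes time $1$. Put
\[
v=\frac h2\tanh\frac{ht}2,\qquad
u=\dot v=\frac{h^2}4-v^2=\frac{h^2}{4\cosh^2(ht/2)} .
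\]
\emph{Degree} means total degree in $(v,h)$. Call a real polynomial $X(v,h)$
\emph{admissible} if it is even in $h$ and has the form
$\frac6au\,(1+\text{terms of positive degree})$. We regard it also as a function
$X(t)$, and define its \emph{defect}
\[
E(t)=\mathcal E\bigl(X(t-1),X(t),X(t+1)\bigr).
\]
By the addition formula
$v(t\pm1)=\bigl(v\pm\frac h2\tanh\frac h2\bigr)\big/\bigl(1\pm\frac{2v}h\tanh\frac h2\bigr)$,
the defect is a convergent power series in $(v,h)$, even in $h$. The derivative
$d/dt=u\,\partial_v$ raises degrees by one, so this series can be computed degree
by degree from $X(t\pm1)=X\pm\dot X+\frac12\ddot X\pm\cdots$.

\begin{lemma}\label{l:formal}
For every $N\geq 2$ there is an admissible $X$ with
$E=O\bigl(|u|^2(|v|+|h|)^{2N-2}\bigr)$ near the origin of $\C^2$.
\end{lemma}

\begin{proof}
We first note two properties of every admissible $X$. For fixed small $h>0$,
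\begin{equation}\label{tails}
X(t)=c_\pm e^{\mp ht}+O(e^{\mp2ht})\quad(t\to\pm\infty),\qquad
c_\pm=\frac{6h^2}a\,(1+O(h)).
\end{equation}
The linear part of \eqref{EL} annihilates $e^{\mp ht}$, so $E$ decays like
$e^{-2h|t|}$. Thus $E$ vanishes to second order on the lines $v=\pm h/2$, that
is, \emph{$E$ is divisible by $u^2$}. Next, shifting $t$ by $1$ in the term that
contains $L_2$, we get
\begin{equation}\label{orth}
\int_{-h/2}^{h/2}E\,\partial_vX\,dv=\int_\R E\dot X\,dt
=\frac1{L_{12}(0,0)}\int_\R\frac d{dt}L\bigl(X(t),X(t+1)\bigr)\,dt=0 .
\end{equation}

Start with $X=\frac6au$. By \eqref{Gdiag}, the part of $E$ of degree $4$ is
$\ddot X-h^2X+aX^2$. It vanishes because $\ddot u=h^2u-6u^2$.

Now suppose that $E$ has no terms of degree less than $d$, where $d\ge5$. Write
$m_{2j}=u^j$ and $m_{2j+1}=vu^j$. The part of $E$ of degree $d$ is even in $h$
and divisible by $u^2$. So it is a combination of the $h^{d-l}m_l$ with
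$4\le l\le d$ and $l\equiv d\pmod2$. Let $Z$ be homogeneous of degree $d-2$, even
in $h$ and divisible by $u$. Adding $Z$ to $X$ changes $E$ by
\[
\mathcal LZ:=\ddot Z-h^2Z+12uZ
\]
plus terms of degree greater than $d$. From $\dot v=u$ and $\dot u=-2uv$ one
finds
\[
\mathcal Lm_l=(3-l)(l+4)\,m_{l+2}+\bigl(\lfloor l/2\rfloor^2-1\bigr)h^2m_l .
\]
Add suitable multiples of $m_{d-2},\,h^2m_{d-4},\dots$ in turn, to cancel the
terms $m_d,\,h^2m_{d-2},\dots$ of $E$. If $d$ is even, this removes all terms of
degree $d$, since the last step uses $\mathcal Lm_2=6m_4$. If $d$ is odd, it
leaves one term $c\,h^{d-5}m_5=c\,h^{d-5}vu^2$. But then \eqref{orth}, applied to
the new $X$, reads
\[
0=-\frac{12c}a\,h^{d-5}\int_{-h/2}^{h/2}v^2u^2\,dv+O(h^{d+3}).
\]
The integral is a positive multiple of $h^7$, so $c=0$. By induction we reach an
$E$ with no terms of degree less than $2N+2$. Dividing it by $u^2$ gives the
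estimate.
\end{proof}

Fix such an $X$, and put $\varphi(t)=\bigl(X(t),-L_1(X(t),X(t+1))\bigr)$. The
function $v$ has a pole at $t=iT$, where
\[
T=\pi/h .
\]
We write $t=iT+\tau$, and put a hat on functions expressed in terms of $\tau$.
With $z=h\tau$,
\[
\hat v=\frac1\tau\cdot\frac z2\coth\frac z2,\qquad
\hat u=-\frac1{\tau^2}\Bigl(\frac{z/2}{\sinh(z/2)}\Bigr)^2 .
\]
These formulae make sense for complex $h$, including $h=0$, and are even in $h$.
Since $6<2\pi$, in the strip $|\Im z|\le6$ they give
\[
|\hat v|+|h|\le C\,\frac{1+|z|}{|\tau|},\qquad
|\hat u|\le C\,\frac{(1+|z|)^2e^{-|z|}}{|\tau|^2},
\]
with an absolute constant $C$. Hence, for $R$ large and $h_0$ small (depending on
$N$),
\begin{equation}\label{defect}
|\hat X|\le C_0|\tau|^{-2},\quad |\hat E|\le C|\tau|^{-2N-2}e^{-|h\tau|}
\qquad\text{if }|\tau|\ge R,\ |h|\le h_0,\ |\Im h\tau|\le6 .
\end{equation}
The first bound follows from $|\hat X|\le\frac{12}a|\hat u|$. In the second, one
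of the two factors $e^{-|z|}$ in $\hat u^2$ has absorbed all powers of $1+|z|$.
Below we increase $R\ge5$ and decrease $h_0$ freely; this does not affect the
constants in \eqref{defect}.

\section{The separatrices and their truncations}

Let
\[
D_h=\{\tau\in\C:\ \Im\tau<-R,\ \ |\Re\tau|<|\Im\tau|,\ \ |h\tau|<5\}.
\]
We shall correct $X$ to an exact orbit over $n$ steps. We allow two kinds of
pairs $(h,n)$, always with $|h|<h_0$: either $h$ is real and $1\le n\le\infty$,
or $h$ is complex and $|h|<1/(n+1)$.

\begin{lemma}\label{l:exact}
There is $N_0\ge8$ such that, for $N\ge N_0$ and suitable $R,h_0$, there are
holomorphic maps $\hat\psi_n^\pm(\cdot,h):D_h\to\C^2$ with the following
properties.
\begin{enumerate}
\item[(a)] $\hat\psi^\pm_n=\hat\varphi+O(|\tau|^{-N})$. In particular
$\hat\psi_n^\pm=O(|\tau|^{-2})$.
\item[(b)] $\hat\psi^\pm_n=\hat\psi^\pm_\infty+O(n^{-N})$ for real $h$.
\item[(c)] For finite $n$ and $|h|<1/(n+1)$, $\hat\psi_n^\pm$ is holomorphic in
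$(\tau,h)$ and even in $h$.
\item[(d)] For $h>0$ put $\psi^\pm(t)=\hat\psi_\infty^\pm(t-iT,h)$. There are
real numbers $\sigma_\pm=O(h)$ such that $\psi^\pm(t)=\Gamma^\pm(ht+\sigma_\pm)$
for $-T<t<T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the sign $\pm$ and $\tau\in D_h$. For integers $k\ge0$ put
\[
\tau_k=\tau\pm k,\qquad r_k=|\tau|+k,\qquad w_k=r_k^{-N}e^{-|h|k}.
\]
For $k\le n+1$ we have $|\tau_k|\ge\max(R,r_k/3)$, $|h\tau_k|\ge|h|k-5$ and
$|\Im h\tau_k|\le6$. By \eqref{defect}, $X_k=\hat X(\tau_k)$ and
$E_k=\hat E(\tau_k)$ therefore satisfy
\begin{equation}\label{Ek}
|X_k|\le9C_0r_k^{-2},\qquad |E_k|\le Cr_k^{-N}\cdot r_k^{-2}w_k .
\end{equation}
We look for abscissae $x_k=X_k+\xi_k$, with $\xi$ in the closed unit ball of the
norm $\|\xi\|=\sup_{k\ge0}|\xi_k|/w_k$. By \eqref{EL} we need
\begin{equation}\label{xi}
\xi_{k-1}-2\xi_k\cosh h+\xi_{k+1}=-E_k-G_k(\xi)\qquad(1\le k\le n),
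\end{equation}
where $G_k(\xi)=G(x_{k\mp1},x_k,x_{k\pm1})-G(X_{k\mp1},X_k,X_{k\pm1})$. The
sequence $g_k=\sinh kh/\sinh h=\sum_{j=0}^{k-1}e^{(k-1-2j)h}$ solves the
homogeneous equation, with $g_0=0$ and $g_1=1$. So \eqref{xi} holds for any fixed
point of
\[
(\mathcal F_n\xi)_j=-\sum_{j<k\le n}g_{k-j}\bigl(E_k+G_k(\xi)\bigr),\qquad j\ge0 .
\]

For $R$ large and $h_0$ small, $w_{k-1}\le2w_k$. Also
$|\xi_k|\le w_k\le r_k^{-2}$, and $DG$ vanishes at the origin. Hence, on the unit
ball,
\[
|G_k(\xi)-G_k(\xi')|\le C_1r_k^{-2}w_k\|\xi-\xi'\|,
\]
with $C_1$ independent of $N$. Since $|g_{k-j}|\le r_ke^{|h|(k-j)}$,
\[
\sum_{k>j}|g_{k-j}|\,r_k^{-2}w_k\le e^{-|h|j}\sum_{k>j}r_k^{-N-1}\le\frac{w_j}N .
\]
Thus $\mathcal F_n$ has Lipschitz constant $C_1/N$, which is at most $\frac12$
for $N\ge N_0\ge2C_1$. By \eqref{Ek}, $\|\mathcal F_n0\|\le CR^{-N}\le\frac12$
for large $R$. So $\mathcal F_n$ has a unique fixed point $\xi^n$ in the unit
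ball. With $x_k=X_k+\xi_k^n$, define, according to the sign,
\[
\hat\psi_n^+=\bigl(x_0,-L_1(x_0,x_1)\bigr),\qquad
\hat\psi_n^-=\bigl(x_0,L_2(x_1,x_0)\bigr).
\]

(a) This follows from $|\xi_0^n|,|\xi_1^n|\le|\tau|^{-N}$. For the minus sign,
note that $L_2(X_1,X_0)$ differs from the second component of $\hat\varphi$ by
$L_{12}(0,0)E_0$.

(b) We have $\xi^n_k=0$ for $k\ge n$, so $G_k(\xi^n)=0$ for $k>n$. Hence
$\mathcal F_\infty\xi^n-\xi^n$ involves only the terms $E_k$ with $k>n$, and by
\eqref{Ek} its norm is $O(n^{-N})$. As $\mathcal F_\infty$ is a
$\frac12$-contraction, $\|\xi^n-\xi^\infty\|=O(n^{-N})$.

(c) Each component of $\xi^n$ is the uniform limit of the same component of the
iterates of $0$ under $\mathcal F_n$. These are holomorphic in $\tau$ for all
allowed pairs $(h,n)$. In the situation of (c) they are holomorphic in $(\tau,h)$
and even in $h$.

(d) For $-T<t<T$ the point $\tau=t-iT$ lies in $D_h$, since $\pi\sqrt2<5$. The
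$x_k$ are then real, and they are the abscissae of $f^{\pm k}(\psi^\pm(t))$. This
orbit tends to the saddle, so it lies on the stable (respectively unstable)
manifold. By \eqref{tails} and $e^{hk}w_k\to0$, we have
$e^{hk}x_k\to c_\pm e^{\mp ht}$. For the orbit of a point $\Psi^\pm(\zeta)$ the
same limit is $6h^2\zeta/a$. Comparing the two gives (d).
\end{proof}

For $h>0$, part (d) and Schwarz reflection show that $\psi^\pm$ are holomorphic,
and real on the real axis, in the rectangle $|\Re t|<R$, $|\Im t|<T-R$. There, by
(a) and analytic continuation,
\begin{equation}\label{rect}
\psi^\pm=O(R^{-2}),\qquad \psi^\pm(t+1)=f(\psi^\pm(t)).
\end{equation}
Part (d) also extends $\psi^\pm$ along the real axis to $\pm\infty$. At a
homoclinic point $\psi^-(t_-)=\psi^+(t_+)$ we have
\begin{equation}\label{omega}
h^2\omega=\Omega\bigl(\dot\psi^-(t_-),\dot\psi^+(t_+)\bigr).
\end{equation}

\section{Primary homoclinic orbits}\label{s:real}

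Write $\psi^\pm=(x^\pm,y^\pm)$ and $\phi(s)=\frac3{2a}\cosh^{-2}\frac s2$. Let
$s=ht$ range over a small fixed complex neighbourhood of $[-2,2]$. Then
$X=h^2\phi(s)+O(h^3)$, and the second component of $\varphi$ is
$X(t+1)-X(t)+O(h^4)$. So Lemma~\ref{l:exact}(a) gives
\begin{equation}\label{loop}
\psi^+-\psi^-=O(h^N),\qquad
\bigl(h^{-2}x^\pm,h^{-3}y^\pm\bigr)(s/h)=\bigl(\phi(s),\phi'(s)\bigr)+O(h).
\end{equation}
By Cauchy's estimates the second relation holds in $C^1[-2,2]$. The limit
$(\phi,\phi')$ is a regular embedded arc, so the rescaled curves are uniformly
bi-Lipschitz in $s$. Together with the first relation, this shows that
\begin{equation}\label{shift}
\psi^-(t_-)=\psi^+(t_+),\quad |ht_\pm|\le2\qquad\Longrightarrow\qquad
t_+-t_-=O(h^{N-4}).
\end{equation}
By Lemma~\ref{l:exact}(d), such a point has $s_+-s_-=O(h)$ and is primary.
Conversely, every primary orbit contains a point with $|t_-|\le\frac12$ and
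$|ht_+|\le1+O(h)$, so it satisfies $t_+-t_-=O(h^{N-4})$.

We shall use the identity
\begin{equation}\label{action}
\int_t^{t+1}y^\pm\,dx^\pm=L\bigl(x^\pm(t),x^\pm(t+1)\bigr).
\end{equation}
It holds because both sides have the same derivative in $t$ and tend to $0$ as
$t\to\pm\infty$.

\paragraph{Existence of two primary orbits.}
By \eqref{loop}, on the arcs $-2\le ht\le-1$ we have $\dot x^\pm>0$, and these
arcs are graphs $y=\gamma^\pm(x)$ of slope $O(h)$. Let $J$ be their common
interval of definition, and put $\gamma=\gamma^+-\gamma^-$. The zeros of $\gamma$
give primary homoclinic points. Take $x\in J$ corresponding to $ht$ near
$-\frac32$, and let $x'_\pm>x$ be the abscissa of $f(x,\gamma^\pm(x))$. The
functions
\[
A^\pm(x')=L(x,x')-\int_x^{x'}\gamma^\pm
\]
are convex on $J$, since $L_{22}$ is close to $1$. At $x'_\pm$, the function
$A^\pm$ vanishes by \eqref{action}, and its derivative vanishes because $y'=L_2$.
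So $A^\pm\ge0$. Therefore $\int_x^{x'}\gamma=A^--A^+$ is $\le0$ at $x'_-$ and
$\ge0$ at $x'_+$, and $\gamma$ has a zero in the open interval
$(x,\max x'_\pm)$. Now repeat the argument with $x$ equal to this zero. We obtain
another zero strictly between a homoclinic point and its image, hence on a
different orbit.

\section{From the singularity to the real axis}

The next lemma contains no dynamics. Put $\kappa=3\pi/2$.

\begin{lemma}\label{l:decay}
There are absolute constants $\eta,C>0$ with the following property. Let $\Delta$
be holomorphic near the rectangle $Q=\{|\Re t|\le2,\ |\Im t|\le B\}$, with values
in $\C^2$ equipped with any norm. Suppose that $|\Delta|\le1$ on $Q$,
\[
\Delta(0)=0,\qquad\text{and}\qquad
|\Delta(t+1)-\Delta(t)|\le\eta|\Delta(t)|\quad\text{whenever }t,t+1\in Q .
\]
Then $|\Delta(t)|\le Ce^{-\kappa(B-|\Im t|)}$ on $Q$.
\end{lemma}

\begin{proof}
Let $\mu$ be the maximum of $|\Delta(t)|e^{\kappa(B-|\Im t|)}$ over the part
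$|\Re t|\le\frac12$ of $Q$. If $\eta\le\frac12$, then $|\Delta(t)|$ and
$|\Delta(t+1)|$ are within a factor $2$ of each other, so the maximum over $Q$ is
at most $4\mu$. Let $\mu$ be attained at $t$, and put $\beta=|\Im t|$. If
$\beta\ge B-1$ or $t=0$, then $\mu\le e^\kappa$.

Otherwise let $\Pi$ be the rectangle $|\Re\zeta-\frac12\Re t|\le\frac12$,
$|\Im\zeta|\le B$. It contains $0$ and $t$, and its boundary is at distance at
least $\frac14$ from $\Z$ and from $t+\Z$. By the residue theorem,
\[
\Delta(t)=\Delta(t)-\Delta(0)=\frac1{2i}\oint_{\partial\Pi}
\frac{\sin\pi t}{\sin\pi\zeta\,\sin\pi(\zeta-t)}\,\Delta(\zeta)\,d\zeta .
\]
On $\partial\Pi$, with $\sigma=|\Im\zeta|$, the kernel is bounded by
$Ce^{\pi(\beta-\sigma-|\sigma-\beta|)}=C\min(1,e^{-2\pi(\sigma-\beta)})$. It is
$1$-periodic in $\zeta$, so the two vertical sides combine into one integral of
the kernel against $\Delta(\zeta+1)-\Delta(\zeta)$. Hence
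\[
\mu e^{-\kappa(B-\beta)}\le Ce^{-2\pi(B-\beta)}
+C\eta\mu\int_0^B\min\bigl(1,e^{-2\pi(\sigma-\beta)}\bigr)e^{-\kappa(B-\sigma)}\,d\sigma .
\]
The integral is at most
$\bigl(\frac1\kappa+\frac1{2\pi-\kappa}\bigr)e^{-\kappa(B-\beta)}\le e^{-\kappa(B-\beta)}$.
So $\mu\le C+C\eta\mu$, and $\mu\le2C$ once $C\eta\le\frac12$.
\end{proof}

To a primary orbit we attach the complex number
\[
\theta=h^2e^{2\pi^2/h}\,e^{2\pi it_-}\,\omega .
\]
It does not depend on the point chosen on the orbit, because $t_-$ changes by
integers. We compare it with the integrals
\[
I_n(Y,h)=\int_{-iY-1/2}^{-iY+1/2}
\Omega\bigl(\partial_\tau\hat\psi_n^-,\ \hat\psi_n^+-\hat\psi_n^-\bigr)\,
e^{2\pi i\tau}\,d\tau .
\]

\begin{lemma}\label{l:main}
Let $R$ be large and fixed. For small $h>0$, every primary orbit, and
$R+2\le Y\le T/3$,
\[
\theta=-4\pi i\,I_\infty(Y,h)+O\bigl(e^{-\pi Y}+h^{N-4}e^{2\pi Y}\bigr).
\]
\end{lemma}

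\begin{proof}
Take a point of the orbit with $|t_-|\le\frac12$, and put
\[
\Delta(t)=\psi^+(t+t_+)-\psi^-(t+t_-),\qquad
W(t)=\Omega\bigl(\dot\psi^-(t+t_-),\Delta(t)\bigr).
\]
By \eqref{rect} and Cauchy's estimates, $\Delta$, $\dot\psi^-(\cdot+t_-)$ and $W$
are bounded on the rectangle $Q$ with $B=T-R-1$. They are real on the real axis.
Also $\Delta(0)=\Delta(1)=0$, $W(0)=0$, and $\dot W(0)=h^2\omega$ by
\eqref{omega}.

\emph{Step 1: $W$ is nearly periodic, with mean nearly zero.}
In the norm $\frac\eta2|x|+|y|$ we have $\|Df_0(0)-I\|\le\eta/2$. So
$\|Df-I\|\le\eta$ on a fixed small ball about the origin of $\C^2$, for all small
$h$. For large $R$, \eqref{rect} keeps both separatrices in this ball. Then
Lemma~\ref{l:decay} applies, and gives $\Delta=O(e^{-\kappa(T-|\Im t|)})$ on $Q$.

The matrix $Df(\psi^-(t+t_-))$ preserves $\Omega$. It sends $\dot\psi^-(t+t_-)$
to $\dot\psi^-(t+1+t_-)$, and $\Delta(t)$ to $\Delta(t+1)+O(|\Delta(t)|^2)$.
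Therefore
\begin{equation}\label{per}
W(t+1)-W(t)=O\bigl(e^{-3\pi(T-|\Im t|)}\bigr)\qquad(t,\,t+1\in Q).
\end{equation}
The arcs $\psi^\pm([t_\pm,t_\pm+1])$ have the same endpoints, so by
\eqref{action} they have the same integral of $y\,dx$. Subtracting these
integrals and integrating by parts gives
$\int_0^1(W+\Delta_2\dot\Delta_1)\,dt=0$, where $\Delta=(\Delta_1,\Delta_2)$.
With Cauchy's estimate for $\dot\Delta_1$ and \eqref{per}, this yields
\begin{equation}\label{mean}
\int_{-1/2}^{1/2}W\,dt=O(e^{-3\pi T}).
\end{equation}

\emph{Step 2: two contour integrals.}
Put
\[
H=T-Y,\qquad \rho=e^{-2\pi T-\pi Y},\qquad q=e^{2\pi it},\qquad
c=\int_{iH-1/2}^{iH+1/2}Wq\,dt .
\]
Let $U$ be the polygonal path $\frac12\to\frac12+iH\to-\frac12+iH\to-\frac12$,
and let $\chi$ be either of the $1$-periodic functions
\[
\chi_1=\frac q{1-q},\qquad \chi_2=\frac q{(1-q)^2}=-\frac1{4\sin^2\pi t}.
\]
On $U$ we have $\chi=q+O(|q|^2)$. By \eqref{per}, the two vertical sides together
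contribute $O\bigl(\int_0^He^{-3\pi(T-\sigma)}e^{-2\pi\sigma}d\sigma\bigr)=O(\rho)$
to $\int_UW\chi\,dt$. The top side contributes $-c+O(e^{-4\pi H})$, and
$e^{-4\pi H}\le\rho$ because $Y\le T/3$. So
\[
\int_UW\chi\,dt=-c+O(\rho).
\]
The function $W\chi_1$ has no pole at $0$, and $\Re\chi_1=-\frac12$ on the real
axis. Closing $U$ along that axis and using \eqref{mean}, we get
$\Re c=O(\rho)$. The function $W\chi_2$ is real on the real axis and has residue
$-\dot W(0)/4\pi^2$ at $0$. Closing $U$ by its mirror image, we get
$\dot W(0)=4\pi\Im c+O(\rho)$. Together these give
\begin{equation}\label{c}
h^2\omega=-4\pi i\,c+O(\rho).
\end{equation}

\emph{Step 3: change of variable.}
Translate the segment in the definition of $c$ by $-t_-$. By \eqref{per}, this
changes $c$ by $O(e^{-3\pi Y}e^{-2\pi H})=O(\rho)$. Substitute $t+t_-=iT+\tau$,
so that $q=e^{-2\pi it_-}e^{-2\pi T}e^{2\pi i\tau}$. By \eqref{shift},
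$\hat\psi_\infty^+(\tau+t_+-t_-)=\hat\psi_\infty^+(\tau)+O(h^{N-4})$. Hence
\[
e^{2\pi it_-}e^{2\pi T}c=I_\infty(Y,h)+O\bigl(e^{-\pi Y}+h^{N-4}e^{2\pi Y}\bigr).
\]
Since $2\pi T=2\pi^2/h$, the lemma follows from \eqref{c}.
\end{proof}

\section{Proof of the theorem}\label{s:end}

\paragraph{Part (i).}
Two primary orbits were found in Section~\ref{s:real}. Fix an odd integer $M>0$
and take $N\ge\max(N_0,6M)$. For large $n$, define $Y$ by $e^{\pi Y}=n^{2M}$.

If $0<h\le n^{-2}$, then $R+2\le Y\le T/3$ and $h^{N-4}\le n^{-N}$. So
Lemma~\ref{l:main} and Lemma~\ref{l:exact}(b), with Cauchy's estimate for
$\partial_\tau$, give
\[
\theta=-4\pi i\,I_n(Y,h)+O(n^{-2M}+n^{4M-N})=-4\pi i\,I_n(Y,h)+O(n^{-2M}).
\]
For complex $|h|<1/(n+1)$, the $1$-neighbourhood of the segment of integration
lies in $D_h$. By Lemma~\ref{l:exact}(a,c), the function $-4\pi iI_n(Y,\cdot)$ is
holomorphic, even and $O(n^{4M})$ in this disc. Let
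$P_n(h)=\sum_{j<N}p_{n,j}h^j$ be its Taylor polynomial; only even $j$ occur. For
$h\le n^{-2}$ the Taylor remainder is $O(n^{4M}(nh)^N)=O(n^{-2M})$. Thus, for
every primary orbit,
\begin{equation}\label{Pn}
\theta=P_n(h)+O(n^{-2M})\qquad(0<h\le n^{-2}).
\end{equation}

Primary orbits exist for every small $h>0$, so \eqref{Pn} implies that
$P_{2n}-P_n=O(n^{-2M})$ on $[0,n^{-2}/4]$. Rescale this interval to $[0,1]$. All
norms on the polynomials of degree less than $N$ are equivalent, so
\[
p_{2n,j}-p_{n,j}=O(n^{2(j-M)}).
\]
Let $n$ run through the powers of $2$ and sum these geometric series. The case
$j=M$ does not occur, as $M$ is odd. For $j<M$ there are numbers $p_j$ with
$p_{n,j}=p_j+O(n^{2(j-M)})$. For $j>M$ we get $p_{n,j}=O(n^{2(j-M)})$. So the
even polynomial $P(h)=\sum_{j<M}p_jh^j$ satisfies $P_n-P=O(n^{-2M})$ on
$[0,n^{-2}]$. Given $h$, choose $n$ with $n^{-2}/4<h\le n^{-2}$. Then \eqref{Pn}
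becomes
\begin{equation}\label{P}
\theta=P(h)+O(h^M),
\end{equation}
uniformly over the primary orbits.

Either $P=0$, or $P(h)=h^{2l}S(h^2)$ for a polynomial $S$ with $S(0)\ne0$. In
both cases $|P(h)|$ is, for small real $h$, a convergent real power series in
$h^2$, and hence in $\delta^2$. So $|\theta|=h^2e^{2\pi^2/h}|\omega|$ has an
expansion in powers of $\delta^2$ with error $O(\delta^M)$. The quantity
$|\theta|$ does not depend on $M$ or $N$, and asymptotic expansions are unique.
The expansions for different $M$ are therefore truncations of one series
$2\pi\sum a_k\delta^{2k}$. This proves (i).

\paragraph{Part (ii).}
Suppose $a_k\ne0$, and take $M>2k$. Then $P\ne0$, and \eqref{P} gives
$\theta=P(h)(1+O(h))$. So $\omega\ne0$ for all primary orbits, and
\begin{equation}\label{phase}
\operatorname{sign}(\omega)\,e^{2\pi it_-}=P(h)/|P(h)|+O(h).
\end{equation}
Consider the function $\gamma$ of Section~\ref{s:real}. At its zeros,
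\eqref{omega} reads $h^2\omega=\dot x^-\dot x^+\gamma'$. So all zeros are simple,
and $\gamma'$ has the sign of $\omega$ there.

Suppose that two different primary orbits had invariants of the same sign. By
\eqref{phase}, their times $t_-$ agree modulo $1$ up to $O(h)$. Choosing points
on them with $ht_-$ near $-\frac32$, we obtain two zeros of $\gamma$ whose times
$t_-$ differ by $O(h)$ and at which $\gamma'$ has the same sign. Between them
lies a zero at which $\gamma'$ has the opposite sign. Its time $t_-$ is within
$O(h)$ of theirs, which contradicts \eqref{phase}. So there is at most one orbit
of each sign. There are at least two orbits, and (ii) follows.

\paragraph{Part (iii).}
By Lemma~\ref{l:exact}(b,c), $\hat\psi^\pm_\infty(\cdot,h)$ converges locally
uniformly to $V^\pm:=\hat\psi^\pm_\infty(\cdot,0)$ as $h\to0$. Hence
$V^\pm(\tau+1)=f_0(V^\pm(\tau))$. These curves are the complex stable and
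unstable separatrices of the parabolic point, with abscissae asymptotic to
$-6/(a\tau^2)$. They depend only on $f_0$: at $h=0$ we have $\hat v=1/\tau$, and
the constructions of Lemmas~\ref{l:formal} and~\ref{l:exact} involve only $f_0$.

Let $h\to0$ in Lemma~\ref{l:main} and \eqref{P}, with $Y$ fixed. We get
$P(0)=-4\pi iI_\infty(Y,0)+O(e^{-\pi Y})$. So the limit
\begin{equation}\label{stokes}
\Theta=\lim_{Y\to\infty}\int_{-iY-1/2}^{-iY+1/2}
\Omega\bigl(\partial_\tau V^-,\,V^+-V^-\bigr)\,e^{2\pi i\tau}\,d\tau
\end{equation}
exists, and $2\pi a_0=|P(0)|=4\pi|\Theta|$. \qed

\end{document}
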